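\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\title[Gromov's ellipticity and $R$-equivalence]{Gromov's ellipticity,
birational maps and $R$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
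\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\begin{abstract}
Let $X$ be a smooth projective variety which is algebraically elliptic in
Gromov's sense. We show that all smooth complete varieties stably birational
to $X$ are elliptic if and only if $R$-equivalence on $X$ has a lifting
property and a purity property. This yields a converse to Banecki's theorem:
a smooth projective variety is retract rational if and only if it is
$\A^1$-connected and all smooth projective varieties stably birational to it
are elliptic. We also show that an elliptic completion of $\SL_n/G$ would
solve the Beckmann--Black problem for the finite group $G$ over all
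extensions of the ground field. Gromov's question on birational invariance is
thus reduced to $R$-equivalence, but is not decided here.
\end{abstract}
\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}
Gromov \cite{Gr} introduced sprays as a tool for proving the Oka principle,
and observed that they also make sense in algebraic geometry. Only algebraic
sprays occur in this paper. We work over an algebraically closed field $\kk$
of characteristic zero. Varieties are irreducible, and all fields and rings
contain $\kk$.

A \emph{spray} on a smooth variety $X$ consists of a vector bundle
$p\colon E\to X$ and a morphism $s\colon E\to X$ which agrees with $p$ on the
zero section. It is \emph{dominating} if for every $x\in X$ the map
$s\colon E_x\to X$ is smooth at the origin. A variety carrying a dominating
spray is called \emph{elliptic}. Elliptic varieties are unirational, and
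Gromov suggested that the converse might hold for smooth projective
varieties, see \cite[3.5B$''$]{Gr}. We call this \emph{Gromov's conjecture}.

Complete uniformly rational varieties are elliptic \cite[Theorem 1.3]{AKZ}.
More generally, call $X$ \emph{retract rational} if some dense open subset of
$X$ is a retract of an open subset of an affine space. Banecki proved that
every point of a smooth retract rational variety has such a neighborhood, and
deduced that smooth projective retract rational varieties are elliptic, see
\cite[Theorem 1.8 and Observation 1.6]{Ban}. For complete varieties see
\cite[Theorem 0.6]{Kal}. The first irrational projective examples are due to
Kaliman and Zaidenberg \cite{KZ}, who showed that smooth cubic hypersurfaces
of dimension at least $2$ are elliptic. The same is true of smooth quartic
double spaces \cite{DKZ}, and these need not be stably rational.

The proofs in \cite{KZ} and \cite{DKZ} use the geometry of one particular
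projective model. This brings us to the following question of Gromov.

\begin{question}[{\rm see \cite[3.5E$'''$]{Gr} and \cite[Question 1.3]{KZ}}]
\label{q:Gr}
Is the class of smooth complete elliptic varieties closed under blowups and
blowdowns with smooth centers?
\end{question}

Blowups are treated, under additional hypotheses, in \cite{LT} and
\cite{KKT}. Kusakabe and Miyazaki \cite{KM} showed that, for smooth
projective varieties, the existence of a spray dominating at \emph{some}
point is a birational invariant. Let us call a smooth projective variety $X$
\emph{totally elliptic} if all smooth projective varieties stably birational
to $X$ are elliptic. A positive answer to Question \ref{q:Gr} would make
every projective elliptic variety totally elliptic. Retract rational
varieties are totally elliptic by Banecki's theorem.

Our purpose is to characterize total ellipticity. Let $X$ be smooth and
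projective and let $K$ be a field. Recall that \emph{$R$-equivalence} on
$X(K)$ is the equivalence relation generated by $c(0)\sim c(1)$, where $c$
runs over the $K$-morphisms $\PP^1_K\to X_K$. By a \emph{model} of $X$ we
mean a smooth variety $X'$ together with a birational map
$X'\dashrightarrow X\times\A^b$ for some $b\ge0$. The induced rational map
$q\colon X'\dashrightarrow X$ can be viewed as a point of $X(\kk(X'))$.
Consider the following two properties.
\begin{itemize}
\item[(L)] \emph{Lifting.} For every local ring $\cO$ with residue field $F$,
the image of $X(\cO)\to X(F)$ is a union of $R$-equivalence classes.
\item[(P)] \emph{Purity.} For every model $X'$ of $X$ and every closed point
$x\in X'$, the point $q\in X(\kk(X'))$ is $R$-equivalent to a point of
$X(\cO_{X',x})$.
\end{itemize}

\begin{theorem}\label{mthm}
For a smooth projective elliptic variety $X$ the following conditions are
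equivalent.
\begin{itemize}
\item[(i)] $X$ is totally elliptic.
\item[(ii)] $X$ has properties {\rm (L)} and {\rm (P)}.
\item[(iii)] Let $X'$ be a smooth variety stably birational to $X$ and let
$x\in X'$ be a closed point. Then there are an open subset
$\Omega\subset X\times\A^N$ and a morphism $r\colon\Omega\to X'$ such that,
for every dense open $U\subset X$, the morphism $r$ has a section over a
neighborhood of $x$ with values in $\Omega\cap(U\times\A^N)$.
\item[(iv)] Every smooth complete variety stably birational to $X$ is
elliptic.
\end{itemize}
\end{theorem}

By (iii), ellipticity can spread through a stable birational class only if
local retractions like those of Banecki exist. The main point is the
necessity of (L). A spray lifts infinitesimal deformations of a point,
whereas (L) concerns deformations along arbitrary rational curves, which may
be unrelated to the spray. We derive (L) from the following approximation
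theorem.

\begin{theorem}\label{thm:dense}
Let $X$ be totally elliptic. Let $K_1,\ldots,K_m$ be the completions of a
field $K$ at pairwise inequivalent nontrivial absolute values, and let
$x\in X(K)$. Then the $R$-equivalence class of $x$ in $X(K)$ is dense in the
product of the $R$-equivalence classes of $x$ in the $X(K_i)$.
\end{theorem}

A smooth projective variety $X$ is \emph{$\A^1$-connected} if and only if
$X(K)$ is a single $R$-equivalence class for every finitely generated
extension $K/\kk$, see \cite[Corollary 2.4.4]{AM}. The reader may take this
as the definition. Smooth projective retract rational varieties are
$\A^1$-connected \cite[Theorem 2.3.6]{AM}; as far as we know, the converse is
open. It turns out that total ellipticity is exactly the missing condition.

\begin{theorem}\label{thm:converse}
A smooth projective variety is retract rational if and only if it is
$\A^1$-connected and totally elliptic.
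\end{theorem}

\begin{corollary}\label{cor:main} $\,$
\begin{itemize}
\item[(a)] Suppose that Question \ref{q:Gr} has a positive answer. Then every
smooth projective elliptic variety satisfies {\rm (L)}, {\rm (P)} and the
conclusion of Theorem \ref{thm:dense}, and it is retract rational as soon as
it is $\A^1$-connected.
\item[(b)] Gromov's conjecture implies the same statements for every smooth
projective unirational variety.
\item[(c)] Gromov's conjecture holds for all $\A^1$-connected smooth
projective unirational varieties if and only if all these varieties are
retract rational.
\end{itemize}
\end{corollary}

\begin{remarks} $\,$\\
1. We do not settle Question \ref{q:Gr}, even for cubic threefolds. We
exhibit neither an elliptic variety violating (L) or (P), nor a totally
elliptic variety which is not retract rational.

2. The proof of Theorem \ref{thm:dense} rests on an explicit sequence of
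models $Y_e$ of $X$. Every free rational curve of degree $e$ on $X$ is
contracted to a point of the smooth variety $Y_e$, see Proposition
\ref{prop:Y}. If an elliptic variety $X$ violates (L), then for some $e$ no
smooth projective completion of $Y_e$ is elliptic. For a cubic hypersurface
the equations of $Y_e$ are given in Remark \ref{rem:cubic}.
\end{remarks}

Let $G\subset\SL_n(\kk)$ be a finite subgroup. It is noted in
\cite[Introduction]{KZ} that the affine variety $\SL_n/G$ is elliptic, but
that no construction of an elliptic completion is available. Our last result
identifies an obstacle.

\begin{theorem}\label{thm:BB}
Suppose that $\SL_n/G$ is stably birational to a smooth complete elliptic
variety. Then for every field $K\supset\kk$, each Galois extension of $K$
with group $G$ is the specialization at $t=0$ of a Galois extension of $K(t)$
with group $G$ which is regular over $K$ and unramified at $t=0$.
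\end{theorem}

This conclusion is the lifting property of Beckmann \cite{Bec} and Black
\cite{Bla}. Colliot-Th\'el\`ene \cite{CT} proved it for large fields $K$. To
our knowledge it is open for general $G$ and general $K\supset\CC$.

\section{Approximation and extension by means of sprays}\label{sec:sprays}
We will use the following form of Gromov's localization lemma.

\begin{lemma}[{\rm \cite[Lemma 2.5]{KZ}}]\label{lem:loc}
Let $X$ be a smooth variety. Suppose that every closed point $x\in X$ has a
neighborhood $U$ with finitely many morphisms $s_i\colon U\times\A^1\to X$
such that $s_i(u,0)=u$ and the derivatives of the curves $s_i(x,\cdot)$ at
$0$ span $T_xX$. Then $X$ is elliptic.
\end{lemma}

A product of smooth varieties is elliptic if and only if its factors are, see
\cite[Lemma 3.6]{AKZ} for the ``only if'' part. Notice also that for a
dominating spray the morphism $(p,s)\colon E\to X\times X$ is smooth along
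the zero section.

A morphism $c\colon\PP^1_K\to X_K$ is \emph{free} if $c^*T_X$ is globally
generated.

\begin{lemma}\label{lem:free}
Let $X$ be a projective elliptic variety and let $c\colon\PP^1_K\to X_K$ be a
morphism. Then there is a free morphism $c'\colon\PP^1_K\to X_K$ with
$c'(0)=c(0)$ and $c'(1)=c(1)$.
\end{lemma}
\begin{proof}
Let $(E,p,s)$ be a dominating spray. Trivializing $c^*E$ over $\A^1_K$ we get
a morphism $\varphi\colon\A^1_K\times\A^n_K\to X_K$ such that
$\varphi(w,0)=c(w)$ and every $\varphi(w,\cdot)$ is smooth at $0$. Let
\[\psi(w,t)=\varphi\bigl(w,w(w-1)t\bigr).\]
The indeterminacy locus of $\psi$ on $\PP^1_K\times\A^n_K$ has codimension at
least $2$. Hence $\psi$ extends to a morphism on $\PP^1_K\times V$ for some
dense open $V\subset\A^n_K$. We may assume that $\psi(2,\cdot)$ is smooth on
$V$. Take $t\in V(K)$ and $c'=\psi(\cdot,t)$. The global sections
$\partial\psi/\partial t_j$ generate $c'^*T_X$ at $w=2$, so this bundle has
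no summand of negative degree.
\end{proof}

\begin{notation}\label{not:val}
Let $K,K_1,\ldots,K_m$ be as in Theorem \ref{thm:dense}. For a variety $Y$ we
let $Y_\Sigma=\prod_iY(K_i)$, with the product of the analytic topologies. We
use three standard facts. First, $K$ is dense in $\prod_iK_i$. Second, by the
implicit function theorem, a morphism has a continuous local section on
$K_i$-points through any $K_i$-point at which it is smooth. Third, if $Y$ is
smooth and $Y^*\subset Y$ is Zariski open and dense, then $Y^*_\Sigma$ is
dense in $Y_\Sigma$.
\end{notation}

The next lemma may be compared with Koll\'ar's theorem that $R$-equivalence
classes over local fields are open \cite{Kol99}.

\begin{lemma}\label{lem:open}
Let $Y$ be an elliptic variety, $Y^*\subset Y$ a dense open subset, and
$\fa\subset Y^*(K)$. Suppose that $\varphi(1)\in\fa$ for every morphism
$\varphi\colon\A^1_K\to Y_K$ with $\varphi(0)\in\fa$ and
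$\varphi(1)\in Y^*(K)$. Then the closure $\bar\fa$ of $\fa$ in $Y_\Sigma$ is
open.
\end{lemma}
\begin{proof}
Let $(E,p,s)$ be a dominating spray on $Y$ and let $y\in\bar\fa$. Since
$(p,s)$ is smooth along the zero section, $y$ has an open neighborhood
$W\subset Y_\Sigma$ with $W\times W\subset(p,s)(E_\Sigma)$. Fix
$a\in\fa\cap W$. Every $y'\in W\cap Y^*_\Sigma$ can be written as $s(e)$ with
$e\in\prod_iE_a(K_i)$. Approximate $e$ by $e'\in E_a(K)$. Then $s(e')$
approximates $y'$ and lies in $Y^*(K)$. The curve
$\lambda\mapsto s(\lambda e')$ shows that $s(e')\in\fa$. So $\bar\fa$
contains $W\cap Y^*_\Sigma$, and therefore it contains $W$.
\end{proof}

For $M=\A^n$ the following proposition is the key step of Banecki's paper
\cite{Ban}. We follow his idea of precomposing with a map that approximates
an \'etale local retraction modulo a denominator. The spray replaces the
translations of $\A^n$, and Step 2 below is a relative variant of Gabber's
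presentation lemma, cf.\ \cite{CHK}.

\begin{proposition}\label{prop:ext}
Let $M$ be an elliptic variety, $S\subset M$ a smooth closed subvariety, and
$g\colon S\to Y$ a morphism to an affine variety. Suppose that some rational
map $f\colon M\dashrightarrow Y$ is defined at the generic point of $S$ and
restricts to $g$. Then every closed point $z_0\in S$ has a neighborhood
$\Omega\subset M$ with a morphism $\Omega\to Y$ that agrees with $g$ on
$\Omega\cap S$.
\end{proposition}
\begin{proof}
Let $n=\dim M$ and $d=\dim S$. We may assume that $d\ge1$. Choose an affine
neighborhood $M_0$ of $z_0$ over which the bundle of a dominating spray is
trivial. Restricting the spray to a subbundle we get a morphism
$s\colon M_0\times\A^n\to M$ such that $s(z,0)=z$ and $s(z_0,\cdot)$ is
\'etale at $0$. Choose a morphism $\pi\colon M_0\to\A^d$ whose restriction to
$S$ is \'etale at $z_0$. Embed $Y$ as a closed subvariety of $\A^l$ and write
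$f=(P_1/Q,\ldots,P_l/Q)$, where $P_i,Q\in\kk[M_0]$ and $Q|_S\neq0$. On
$S\cap M_0$ we have $P_i=Qg_i$.

\smallskip
\emph{Step 1: an \'etale local retraction.} Consider the scheme of triples
$(z,t,\tau)\in M_0\times\A^n\times\A^n$ such that
\[s(z,t)\in M_0,\qquad s(z,\tau)\in S\cap M_0,\qquad
\pi(s(z,\tau))=\pi(s(z,t)).\]
The components of $\pi$ together with $n-d$ local equations of $S$ are
\'etale coordinates on $M$ at $z_0$. Hence the projection
$(z,t,\tau)\mapsto(z,t)$ of this scheme is \'etale at $v=(z_0,0,0)$. Let $V$
be an irreducible affine neighborhood of $v$ on which it is \'etale, and let
\[\theta=s(z,\tau)\colon V\to S,\qquad \delta=Q\circ\theta.\]

The set $\pi(S\cap\{Q=0\})$ is not dense in $\A^d$, while $\pi$ is dominant.
Since $\pi\circ\theta=\pi(s(z,t))$, there is a proper closed subset
$Z\subset M$ such that $s(z,t)\in Z$ wherever $\delta=0$. As $s(z_0,\cdot)$
is dominant, $s^{-1}(Z)$ does not contain $\{z_0\}\times\A^n$. So there is a
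polynomial $H\in\kk[M_0][t]$ with $H(z_0,\cdot)\ne0$ which vanishes on
$\{\delta=0\}\subset V$.

From now on we work over $\cO=\cO_{M,z_0}$ via the coordinate $z$, and a
subscript $0$ on an $\cO$-scheme denotes its closed fiber. Let $S'\subset V$
be the image of the section $z\mapsto(z,0,0)$ over $S\cap\Spec\cO$, and let
$J$ be its ideal. On $S'$ we have $\theta=z$. In particular, $\delta\neq0$.

\smallskip
\emph{Step 2: a second \'etale projection.} Let $\bar V$ be the normalization
of $\PP^n_\cO$ in the function field of $V$, with $t$ as affine coordinates
on $\PP^n_\cO$. It is finite over $\PP^n_\cO$, and it contains $V$ as an open
subscheme by Zariski's main theorem. Being a section over a closed subscheme
of $\Spec\cO$, the subscheme $S'$ is closed in $\bar V$, and $S'_0$ is the
reduced point $v$. Let $W\subset\bar V$ be the schematic closure of the
subscheme of $V$ defined by the ideal $\delta J$. Apart from $S'$, it lies
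over the zero set of the homogenization of $H$. Hence $\dim W_0\le n-1$.

Choose a line bundle $\mathcal L$ on $\bar V$ such that $\mathcal L$ and
$\mathcal L\otimes\mathcal I_{S'}$ are globally generated. Take $n$ general
elements $h_1,\ldots,h_n$ of a finite-dimensional $\kk$-space of sections
generating the latter sheaf. They have no common zero on
$W_0\setminus\{v\}$, and their differentials on $V_0$ are independent at $v$.
Let $h_0$ be a section of $\mathcal L$ with $h_0(v)\ne0$. The map
$h=(h_0:\cdots:h_n)$ to $\PP^n_\cO$ is \'etale at $v$ and sends $S'$ to
$S\times\{0\}\subset\A^n_\cO$. It is defined along $W_0$, hence on all of
$W$, because $W$ is proper over $\cO$. The only point of $W$ over $h(v)$ is
$v$.

Let $A$ be the local ring of $\A^n_\cO$ at $h(v)=(z_0,0)$ and let
$B=\cO_{V,v}$. Then $h$ gives a faithfully flat $\cO$-algebra homomorphism
$A\to B$ with $\fm_AB=\fm_B$, and both residue fields are $\kk$. The proper
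morphism $h|_W$ is finite over a neighborhood of $h(v)$, with $v$ as the only
preimage of this point. So $B/\delta J$ is a finite $A$-module. By Nakayama's
lemma,
\[A\longrightarrow B/\delta J\quad\text{is surjective.}\]

\smallskip
\emph{Step 3: the extension.} Choose $\tau'\in A^n$ with
$\tau'\equiv\tau \pmod{\delta J}$, and let
$\sigma=s(z,\tau')\colon\Spec A\to M_0$. Over $B$ we have
$\sigma\equiv\theta\pmod{\delta J}$. Therefore
\[Q\circ\sigma=\delta\,(1+j),\qquad
P_i\circ\sigma=\delta\,(g_i\circ\theta+j_i),\qquad j,j_i\in J.\]
Thus $f\circ\sigma$ is defined at the generic point, and its components lie
in $B\cap\Frac(A)=A$. Modulo $J$ they are equal to the $g_i\circ\theta$. This
means that $f\circ\sigma$ is a morphism from a neighborhood of $(z_0,0)$ in
$M\times\A^n$ to $Y$ which agrees with $g$ on $S\times\{0\}$. It remains to
restrict it to $M\times\{0\}$.
\end{proof}

\section{Contracting rational curves to smooth points}\label{sec:Y}
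In this section $X\subsetneq\PP^\nu$ is a smooth projective variety of
positive dimension, with normal bundle $\cN$.

\begin{notation}\label{not:D}
Let $T=\PP^1\times\A^2$, with coordinates $w=(w_0:w_1)$ and $u=(u_0,u_1)$,
and let $\Gamma\subset T$ be the smooth divisor $w_0u_1-w_1u_0=0$. The fiber
of $\Gamma$ over $u\neq0$ is the point $[u]\in\PP^1$, and its fiber over
$u=0$ is the whole of $\PP^1$.

Blow up $T\times\PP^\nu$ along $\Gamma\times X$ and remove the proper
transform of $\Gamma\times\PP^\nu$. Denote the result by $D$. This is an
affine modification, or dilatation, cf.\ \cite[3.2]{BLR}. If $\ell$ is a
local equation of $\Gamma$ and $f_1,\ldots,f_a$ are local equations of $X$
with independent differentials, then $D$ is locally given by
\[f_j=\ell g_j,\qquad j=1,\ldots,a,\]
in $T\times\PP^\nu\times\A^a$, where the $g_j$ are the coordinates on $\A^a$.
These equations show the following.
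\begin{itemize}
\item[(D1)] The morphism $D\to T$ is smooth.
\item[(D2)] Let $T'$ be a $T$-scheme on which the preimage $\Gamma'$ of
$\Gamma$ is a Cartier divisor. Then the $T$-morphisms $T'\to D$ correspond
bijectively to the morphisms $T'\to\PP^\nu$ whose restriction to $\Gamma'$
factors through $X$.
\item[(D3)] The part of $D$ over $\PP^1\times\{0\}$ is the total space of the
vector bundle $\cO_{\PP^1}(-1)\boxtimes\cN$ on $\PP^1\times X$.
\end{itemize}
\end{notation}

\begin{proposition}\label{prop:Y}
For every $e\ge1$ there are a smooth quasiprojective variety $Y=Y_e$, a
smooth morphism $u\colon Y\to\A^2$, and a morphism
$\ev\colon Y\times\PP^1\to\PP^\nu$ with the following properties.
\begin{itemize}
\item[(a)] On $Y^*=u^{-1}(\A^2\setminus\{0\})$ the formula
$q(y)=\ev(y,[u(y)])$ defines a Zariski locally trivial fibration
$q\colon Y^*\to X$ whose fiber is a rational variety. In particular, $Y$ is a
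model of $X$.
\item[(b)] For every field $L$ and every free morphism
$c\colon\PP^1_L\to X_L$ of degree $e$ there is a point $y_c\in Y(L)$ with
$u(y_c)=0$ and $\ev(y_c,\cdot)=c$.
\item[(c)] If, moreover, $L$ is complete for a nontrivial absolute value and
$W\subset Y(L)$ is any neighborhood of $y_c$, then the closure of
$q(W\cap Y^*(L))$ in $X(L)$ contains $c(\PP^1(L))$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $u\colon\cY\to\A^2$ be the scheme of sections of $D\to T$ over the fibers
of $T\to\A^2$. Thus, for an $\A^2$-scheme $B$, the $B$-points of $\cY$ are
the $T$-morphisms $\PP^1\times B\to D$. This scheme exists and is a disjoint
union of quasiprojective schemes, see \cite[4.c]{Gro}. The projection
$D\to\PP^\nu$ gives a morphism $\ev\colon\cY\times\PP^1\to\PP^\nu$. Let
$\cY_e$ be the open and closed subscheme where $\ev(y,\cdot)$ has degree $e$.
We define $Y\subset\cY_e$ to be the open subscheme where $u$ is smooth.

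By (D2), the part of $\cY_e$ over $\A^2\setminus\{0\}$ is the preimage of $X$
under the morphism
\[(\A^2\setminus\{0\})\times\Hom_e(\PP^1,\PP^\nu)\longrightarrow\PP^\nu,
\qquad(u,\gamma)\longmapsto\gamma([u]).\]
This morphism is $\GL_{\nu+1}$-equivariant, and the orbit map
$\GL_{\nu+1}\to\PP^\nu$ has Zariski local sections. So it is Zariski locally
trivial, by trivializations that preserve $u$. Let $\Phi$ be its fiber over
$(1:0:\cdots:0)$. In the same way, the action of $\GL_2$ shows that
$\Phi\to\A^2\setminus\{0\}$ is Zariski locally trivial. Its fiber over
$(1,0)$ is given by the linear equations
$\gamma_1(1,0)=\cdots=\gamma_\nu(1,0)=0$, and so it is a nonempty open subset
of a projective space. Hence $\Phi$ is a rational variety, smooth over
$\A^2\setminus\{0\}$.

It follows that the whole part of $\cY_e$ over $\A^2\setminus\{0\}$ lies in
$Y$, and that $q\colon Y^*\to X$ is locally trivial with fiber $\Phi$. In
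particular $Y^*$ is irreducible. It is dense in $Y$, since $Y$ is smooth over
$\A^2$. So $Y$ is smooth, irreducible and quasiprojective, and (a) holds.

By (D3), the map $w\mapsto(w,c(w))$ followed by the zero section of
$\cO_{\PP^1}(-1)\boxtimes\cN$ defines a point $y_c\in\cY_e(L)$ over $u=0$.
The pullback of the relative tangent bundle $T_{D/T}$ under this section is
\[c^*T_X\oplus\bigl(c^*\cN\otimes\cO_{\PP^1}(-1)\bigr).\]
Its first cohomology vanishes, because $c$ is free and $\cN$ is a quotient of
the globally generated bundle $T_{\PP^\nu}|_X$. By (D1), this cohomology
group contains the obstructions to lifting the section over infinitesimal
extensions of the base. So $u$ is smooth at $y_c$, which proves (b).

For (c), choose a continuous local section $\xi$ of $u\colon Y(L)\to L^2$
with $\xi(0)=y_c$. Let $a\in L^2\setminus\{0\}$. For small nonzero
$\varepsilon\in L$ the point $\xi(\varepsilon a)$ lies in $W\cap Y^*(L)$, and
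\[q(\xi(\varepsilon a))=\ev(\xi(\varepsilon a),[a])\longrightarrow
\ev(y_c,[a])=c([a])\qquad\text{as }\varepsilon\to0.\qedhere\]
\end{proof}

\begin{remark}\label{rem:cubic}
Let $X=\{f=0\}$ be a smooth cubic hypersurface. Then $\cY_e$ is the scheme of
solutions of the identity
\[f(\gamma_0(w),\ldots,\gamma_\nu(w))=(w_0u_1-w_1u_0)\,g(w),\]
taken modulo $(\gamma,g,u)\sim(\lambda\gamma,\lambda^3g,u)$. Here the
$\gamma_i$ are binary forms of degree $e$ without a common zero, and $g$ is a
binary form of degree $3e-1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We may assume that $\dim X>0$. Let $\fc\subset X(K)$ be the class of $x$ and
let $\Lambda$ be its closure in $X_\Sigma$. By Lemma \ref{lem:open},
$\Lambda$ is open and closed. We have to show that $\Lambda$ is stable under
replacing one coordinate, say the first, by an $R$-equivalent point. Fix
$x_i\in X(K_i)$ for $i\ge2$, and consider the open and closed set
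\[\Lambda_1=\{x_1\in X(K_1)\mid(x_1,x_2,\ldots,x_m)\in\Lambda\}.\]
Let $c$ be a nonconstant free curve on $X$ over $K_1$. By Lemma
\ref{lem:free} it suffices to prove that $c(\PP^1(K_1))$ is either contained
in $\Lambda_1$ or disjoint from it.

Let $e=\deg c$ and let $\bar Y$ be a smooth projective completion of $Y=Y_e$.
It is stably birational to $X$, hence elliptic. The set
\[\fa=\{y\in Y^*(K)\mid q(y)\in\fc\}\]
satisfies the hypothesis of Lemma \ref{lem:open}. Indeed, if
$\varphi\colon\A^1_K\to\bar Y_K$ sends $0$ and $1$ into $Y^*$, then
$q\circ\varphi$ extends to a morphism $\PP^1_K\to X_K$. So the closure
$\bar\fa\subset\bar Y_\Sigma$ is open and closed. We claim that
\begin{equation}\label{eq:pull}
\bar\fa\cap Y^*_\Sigma=q^{-1}(\Lambda).
\end{equation}
The inclusion $\subset$ holds by continuity. Conversely, by Proposition
\ref{prop:Y}(a) there is a dense open $Y^{**}\subset Y^*$ which is isomorphic
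over $X$ to an open subset of $X\times\A^b$. Every point of
$q^{-1}(\Lambda)\cap Y^{**}_\Sigma$ is a limit of points of $\fc\times K^b$,
and so lies in $\bar\fa$. Since $q^{-1}(\Lambda)$ is open, such points are
dense in it. This proves \eqref{eq:pull}.

By Proposition \ref{prop:Y}(a) we can choose $y_i\in Y^*(K_i)$ with
$q(y_i)=x_i$ for $i\ge2$. The set
\[\{y\in Y(K_1)\mid(y,y_2,\ldots,y_m)\in\bar\fa\}\]
is open and closed. Hence some neighborhood $W$ of $y_c$ lies either in this
set or in its complement. By \eqref{eq:pull}, $q(W\cap Y^*(K_1))$ lies either
in $\Lambda_1$ or in its complement. Both of these are closed, so Proposition
\ref{prop:Y}(c) gives the same alternative for $c(\PP^1(K_1))$.
\end{proof}

\begin{corollary}\label{cor:L}
A totally elliptic variety $X$ has property {\rm (L)}.
\end{corollary}
\begin{proof}
Let $(E,p,s)$ be a dominating spray on $X$. Let $\cO$ be a local ring with
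residue field $F$, let $\tilde x\in X(\cO)$ have reduction $x\in X(F)$, and
let $y\in X(F)$ be $R$-equivalent to $x$. We have to lift $y$ to $X(\cO)$.

Suppose first that $\cO$ is a discrete valuation ring, with fraction field
$K$. As the characteristic is zero, the completion $\hat\cO$ is isomorphic to
$F[[\pi]]$ as a $\kk$-algebra. So $x$ and $y$ can be viewed as points of
$X(\hat\cO)$, and they are $R$-equivalent over $\hat K=F((\pi))$. The points
$x$ and $\tilde x$ have the same reduction. By Hensel's lemma, $x=s(e)$ for
some $e\in E(\hat\cO)$ lying over $\tilde x$. Hence $\tilde x$, $x$ and $y$
are $R$-equivalent over $\hat K$. By Theorem \ref{thm:dense}, $y$ is a limit
of points of $X(K)=X(\cO)$. Those close enough to $y$ have reduction $y$.

Now let $\cO$ be arbitrary. Choose a subfield $F_0\subset F$, finitely
generated over $\kk$, over which $x$ and $y$ are defined and $R$-equivalent.
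Identify $E_x$ with $\A^n_{F_0}$, let $F_1=F_0(t)$ be its function field, and
let $x_t=s(t)\in X(F_1)$. Then $x_t$ is $R$-equivalent to $y$ over $F_1$.
Since the spray is dominating, $x_t$ lies over the generic point of $X$. This
makes $F_1$ a finitely generated extension of $\kk(X)$. Let
$\tau=(\tau_1,\ldots,\tau_N)$ consist of a transcendence basis of this
extension followed by a primitive element. Then $(x_t,\tau)$ identifies $F_1$
with the function field of a prime divisor $Z\subset X\times\A^N$.

Apply the first case to the local ring of $X\times\A^N$ at $Z$. The
projection to $X$ lifts $x_t$, and so $y$ lifts as well. In other words,
there is a morphism $f\colon\Omega\to X$ on an open subset
$\Omega\subset X\times\A^N$ such that
\[(x_t,\tau(t))\in\Omega\qquad\text{and}\qquad f(x_t,\tau(t))=y.\]
These relations remain valid after substituting a general $t_0\in F_0^n$ for
$t$. Lift $t_0\in E_x(F)$ to a point $\tilde t\in E(\cO)$ over $\tilde x$,
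and lift $\tau(t_0)$ to $\tilde\tau\in\cO^N$. Since $\cO$ is local,
$(s(\tilde t),\tilde\tau)$ is an $\cO$-point of $\Omega$. Its image under $f$
lifts $y$.
\end{proof}

\section{Ellipticity in a stable birational class}
We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{mthm}]
Fix a dominating spray $(E,p,s)$ of rank $n$ on $X$. The implication
(iv)$\Rightarrow$(i) is trivial.

\smallskip
(i)$\Rightarrow$(ii). Property (L) is Corollary \ref{cor:L}. Let $X'$ be a
model and let $x\in X'$. To check (P) we may replace $X'$ by a smooth
projective completion of an affine neighborhood of $x$. Then $X'$ is
elliptic. Trivialize a dominating spray on $X'$ near $x$, and write it as
$s'\colon U'\times\A^{n'}\to X'$. Choose $t_0\in\kk^{n'}$ such that $q$ is
regular at $s'(x,t_0)$. Then $q\circ s'(\cdot,t_0)$ is regular at $x$. The
rational curve $\lambda\mapsto q\circ s'(\cdot,\lambda t_0)$ over $\kk(X')$
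joins it to $q$.

\smallskip
(ii)$\Rightarrow$(iii). If (iii) holds for $X'\times\A^a$ at $(x,0)$, then it
holds for $X'$ at $x$: compose $r$ with the projection to $X'$, and restrict
the sections to $X'\times\{0\}$. So we may assume that $X'$ is a model, with
birational map
\[(q,\beta)\colon X'\dashrightarrow X\times\A^b.\]
By (P), after shrinking $X'$ around $x$ we may assume that $X'$ is affine,
that $q$ is $R$-equivalent to a morphism $\rho_0\colon X'\to X$, and that
$\rho_0^*E$ is trivial. The spray then gives a morphism
\[\rho\colon S=X'\times\A^n\longrightarrow X\]
such that $\rho(\cdot,0)=\rho_0$ and $\rho(x,\cdot)$ is dominant. Rescaling
the second argument shows that $\rho$ and $\rho_0\circ\pr_1$ are
$R$-equivalent in $X(\kk(S))$. Hence so are $\rho$ and $q\circ\pr_1$.

Choose a closed embedding $\iota\colon S\to\A^N$, and use $(\rho,\iota)$ to
regard $S$ as a closed subvariety of the elliptic variety $M=X\times\A^N$.
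Let $\cO$ be the local ring of $M$ at the generic point of $S$. The
projection $M\to X$ is a lift of $\rho$ to $X(\cO)$. By (L), $q\circ\pr_1$
also lifts to $X(\cO)$. Lift $\beta\circ\pr_1$ to $\cO^b$ arbitrarily, and
compose the pair of lifts with $(q,\beta)^{-1}$. We obtain a rational map
$M\dashrightarrow X'$ which is defined at the generic point of $S$ and
restricts to $\pr_1\colon S\to X'$.

By Proposition \ref{prop:ext} there are a neighborhood $\Omega\subset M$ of
the point $(x,0)\in S$ and a morphism $r\colon\Omega\to X'$ which equals
$\pr_1$ on $\Omega\cap S$. Let $U\subset X$ be dense and open. For a general
$t\in\kk^n$ we have $(x,t)\in\Omega\cap S$ and $\rho(x,t)\in U$. Then
$x'\mapsto(x',t)\in S\subset M$ is the required section near $x$.

\smallskip
(iii)$\Rightarrow$(iv). Here we use general lines to avoid an indeterminacy
locus, as in \cite{AKZ} and \cite[Section 4]{KZ}. Let $X'$ be complete, let
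$x\in X'$, and take $r\colon\Omega\to X'$ as in (iii). Trivialize $E$ over a
dense open subset $U_0\subset X$, and consider the rational map
\[\Psi\colon X\times\PP^{N+n}\dashrightarrow X',\qquad
\Psi(z,t,t')=r(s(z,t'),t),\]
where $(t,t')\in\A^N\times\A^n\subset\PP^{N+n}$. Since $X'$ is complete, the
indeterminacy locus $I$ of $\Psi$ has codimension at least $2$. So there is a
dense open $U\subset U_0$ such that $I_z$ has codimension at least $2$ in
$\PP^{N+n}$ for every $z\in U$.

Let $(\rho,\iota)\colon U'\to\Omega\cap(U\times\A^N)$ be a section of $r$
over a neighborhood $U'$ of $x$, and let $\alpha=(\iota,0)\colon
U'\to\A^{N+n}$. Then $\Psi$ is regular at $(\rho(x'),\alpha(x'))$ and takes
the value $x'$ there. The differential of $r$ is surjective along its
section, and $s$ is dominating. Hence the differential of
$\Psi(\rho(x),\cdot)$ at $\alpha(x)$ is surjective.

For a general $a\in\kk^{N+n}$ the projective line through $\alpha(x)$ with
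direction $a$ misses $I_{\rho(x)}$. As $\PP^1$ is complete, after shrinking
$U'$ around $x$ the formula
\[s_a(x',\lambda)=\Psi(\rho(x'),\alpha(x')+\lambda a)\]
defines a morphism $U'\times\PP^1\to X'$ with $s_a(x',0)=x'$. When $a$ runs
over a general basis of $\kk^{N+n}$, the derivatives of the curves
$s_a(x,\cdot)$ at $0$ span $T_xX'$. By Lemma \ref{lem:loc}, $X'$ is elliptic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Retract rationality is a stable birational invariant. So a smooth projective
retract rational variety is totally elliptic by \cite{Ban} and
\cite[Theorem 0.6]{Kal}. It is $\A^1$-connected by
\cite[Theorem 2.3.6]{AM}.

Conversely, let $X\subset\PP^\nu$ be $\A^1$-connected and totally elliptic.
Let $\cO$ be the local ring of $\PP^\nu$ at the generic point of $X$; its
residue field is $\kk(X)$. A point of $X(\kk)$, viewed in $X(\kk(X))$, lifts
to $X(\cO)$. It is $R$-equivalent to the generic point of $X$. By (L), the
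generic point lifts too. Such a lift is a rational map
$\PP^\nu\dashrightarrow X$ which is defined at the generic point of $X$ and
restricts to the identity. Thus $X$ is retract rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Let $X$ be projective and elliptic, and let $X'$ be a smooth projective
variety such that $X'\times\PP^a$ is birational to $X\times\PP^b$. By the
weak factorization theorem \cite{AKMW}, these two products are connected by a
chain of blowups and blowdowns of smooth projective varieties with smooth
centers. So $X'\times\PP^a$ is elliptic, and then so is $X'$. Thus $X$ is
totally elliptic, and Theorems \ref{mthm}, \ref{thm:dense} and
\ref{thm:converse} apply.

(b) Unirationality is a stable birational invariant. Hence Gromov's
conjecture makes every smooth projective unirational variety totally
elliptic.

(c) For smooth projective varieties, $\A^1$-connectedness is a stable
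birational invariant as well, see \cite[Proposition 10]{CTS}. So if all
varieties in the given class are elliptic, they are totally elliptic. Now
both implications follow from Theorem \ref{thm:converse}.
\end{proof}

\section{Elliptic completions of finite quotients}
The idea of producing Galois covers of the line from rational curves on a
completion of $\SL_n/G$ goes back to Colliot-Th\'el\`ene \cite{CT}, see also
Koll\'ar \cite{Kol00}. There the curves come from deformation theory over a
large field. A spray provides them over every field.

\begin{lemma}\label{lem:onto}
Let $X$ be elliptic and let $x\in X(K)$. Then there is a morphism
$f\colon\A^N_K\to X_K$ with $f(0)=x$ whose smooth locus surjects onto $X_K$.
\end{lemma}
\begin{proof}
Let $(E,p,s)$ be a dominating spray and let $f_1=s|_{E_x}$. By the
Quillen--Suslin theorem, the total space of $f_1^*E$ is an affine space over
$K$. Let $f$ be its natural map to $E_K$ followed by $s$. Given a geometric
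point $y$ of $X_K$, consider the points $x'$ such that $(p,s)$ is smooth at
some $e$ lying over $(x',y)$. They form an open set containing $y$. Since
$f_1$ is dominant, one such point has the form $x'=f_1(a)$. The map
$s|_{E_{x'}}$ is smooth at $e$. Hence $f$ is smooth at $(a,e)$, and
$f(a,e)=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BB}]
After multiplying by a projective space we have a complete elliptic variety
$X$ of dimension at least $2$ which is birational to $(\SL_n/G)\times\A^b$.
So a dense open subset $X^\circ\subset X$ carries a $G$-torsor $P\to X^\circ$
with $P$ open in $\SL_n\times\A^b$. Every $G$-torsor over a field $L$ is the
fiber of $P$ over some point of $X^\circ(L)$. Indeed, all $\SL_n$-torsors
over $L$ are trivial, so the corresponding twist of $P$ is a dense open
subset of $(\SL_n\times\A^b)_L$ and has an $L$-point.

Choose $x\in X^\circ(K)$ whose fiber is the given Galois extension, and take
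$f$ as in Lemma \ref{lem:onto}. Let $P'\to f^{-1}(X^\circ_K)$ be the pullback
of $P$. We claim that $P'$ is geometrically connected. Let $H\subset G$ be
the stabilizer of a connected component of $P'_{\bar K}$, and let $g\in G$.
Consider the $G$-torsor over $\bar K((\pi))$ induced from a cyclic extension
with group $\langle g\rangle$. It is the fiber of $P$ over a point of
$X^\circ(\bar K((\pi)))$. This point extends to $\bar K[[\pi]]$ because $X$
is complete, and it then lifts through $f$ by Hensel's lemma. So our torsor
admits a reduction to $H$, that is, $H$ contains a conjugate of $g$. A finite
group is not the union of the conjugates of a proper subgroup. Hence $H=G$,
as claimed.

Blow up $P'$ along its fiber over $0\in\A^N$. Projection from $0$ maps the
resulting smooth geometrically irreducible variety to $\PP^{N-1}$, and the
fibers are the restrictions of $P'$ to the lines through $0$. Over $\bar K$
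each exceptional component is a section. So the generic fiber over $\bar K$
is smooth and connected and has a rational point, and it is therefore
geometrically irreducible. Consequently, the restriction of $P'$ to a general
$K$-line through $0$ is geometrically irreducible. Its function field is the
required extension of $K(t)$.
\end{proof}

\end{document}
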